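\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Binomial edge ideals of given depth}
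\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_G\subseteq S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$ be the binomial edge ideal of a graph $G$. The graphs with $\depth S/J_G=t$ are known for $t=4$ and $t=5$. We give a criterion for every $t$, in terms of simplicial pairs which record the connected components of induced subgraphs. From it we obtain an explicit characterization of the graphs with $\depth S/J_G=6$. We show that $6$ is the last value for which the answer is independent of $\KK$, and we determine all the ways in which the depth can vary with the characteristic. We also prove a sharp lower bound for the depth in terms of the connected domination number.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and, independently, Ohtani \cite{O} attached to a simple graph $G$ on $[n]$ its \emph{binomial edge ideal}
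\[
J_G=(x_iy_j-x_jy_i:\{i,j\}\in E(G))
\]
in the polynomial ring $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$ over a field $\KK$. Our subject is the invariant
\[
\depth S/J_G=\min\{i:H^i_\mm(S/J_G)\neq 0\},
\]
where $\mm$ is the ideal generated by the variables.

The depth is known for a number of families. It equals $n+1$ for connected block graphs \cite{EHH} and $n$ for cycles of length $n\geq4$ \cite{ZZ}. Join products are treated in \cite{KumarS}, and complements of graphs of girth at least $5$ in \cite{W}. For a connected non-complete graph one has
\begin{equation}\label{known}
f(G)+\diam(G)\leq\depth S/J_G\leq n-\kappa(G)+2,
\end{equation}
where $f(G)$ is the number of free vertices and $\kappa(G)$ is the vertex connectivity. The lower bound is from \cite{RSK2} and the upper bound is from \cite{BN}; see \cite{JS} for cases of equality. Recently, Hibi and Saeedi Madani \cite{HS} found all possible pairs of depth and dimension for connected graphs on $n$ vertices.

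The problem of describing all graphs of a given depth was taken up by Rouzbahani Malayeri, Saeedi Madani and Kiani. They proved in \cite[Theorem~5.3]{RSK1} that, for $n\geq4$, the depth is $4$ exactly when $G$ is the join of a graph with two isolated vertices. In \cite{RSK2} they characterized the graphs of depth $5$. Both proofs rest on the Hochster type formula of \`Alvarez Montaner \cite{A}, which involves intervals in a recursively constructed poset of prime ideals. As far as we know, no value beyond $5$ has been settled.

Here we consider all values. For $U\subseteq[n]$ and a partition $\pi$ of $U$, let $\FF_G(U,\pi)$ consist of the sets $W\subseteq[n]\setminus U$ such that the components of the induced subgraph on $U\cup W$ cut out $\pi$ on $U$. This family is the difference of two simplicial complexes, and so it has cohomology groups $\HH^k$, graded by $k=|W|$. We show that
\begin{equation}\label{formula}
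\depth S/J_G=\min\{|U|+|\pi|+k:\HH^k(\FF_G(U,\pi))\neq0\}.
\end{equation}
Up to depth $6$ we turn this criterion into four explicit adjacency patterns around a set of at most four vertices. This is the whole range in which a characterization in terms of $G$ alone can exist. Indeed, for every $t\geq7$ and every prime $p$, we construct graphs which have depth $t$ in characteristic $p$ and arbitrarily large depth in all other characteristics. The Betti numbers of $J_G$ were known to depend on the field, see \cite[Example~7.6]{BMS} and \cite[Example~5.9]{BMSW}, but we know of no earlier example in which the depth does.

A necessary condition survives for every depth and every field. If $G$ is connected and not complete, and $\gamma_c(G)$ is its connected domination number, then
\[
\depth S/J_G\geq\gamma_c(G)+1+\max\{f(G),1\}.
\]
This implies the lower bound in \eqref{known}. The number $\gamma_c(G)$ has appeared before in connection with the $\mathrm v$-number of $J_G$, see \cite{JVS}.

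Section \ref{per} collects notation and elementary facts on families of sets. In Section \ref{hochster type} we resolve $S/J_G$ by a cubical complex of Cohen--Macaulay rings and deduce \eqref{formula} in Theorem \ref{Hochster}. Section \ref{topology} studies the cohomology of the families $\FF_G(U,\pi)$.

In Section \ref{char} we prove the lower bound, Theorem \ref{lower}, and the characterization up to depth $6$, Theorem \ref{small}. Finally, Theorem \ref{field} in Section \ref{larger} describes exactly how the depth can depend on the field.

\section{Preliminaries}\label{per}

Graphs are finite and simple, with a non-empty vertex set. Let $G$ be a graph on $V=[n]$, and let $c(G)$ be its number of connected components. For $A\subseteq V$, we write $G[A]$ for the induced subgraph on $A$, $G-A$ for $G[V\setminus A]$, and $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$. A set $A$ is \emph{complete} to a set $B$ if each vertex of $A$ is adjacent to each vertex of $B$. A vertex is \emph{free} if its neighbours form a clique. A set $D$ is a \emph{connected dominating set} if $G[D]$ is connected and $D\cup N(D)=V$. The least size of such a set is $\gamma_c(G)$.

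Let $U\subseteq V$ and let $\pi$ be a partition of $U$ into $|\pi|$ non-empty blocks. The empty set has one partition, with no blocks. Put
\[
P_{U,\pi}=(x_i,y_i:i\notin U)+(x_iy_j-x_jy_i: i,j\text{ lie in one block of }\pi).
\]
The ring $S/P_{U,\pi}$ is a tensor product of generic determinantal rings, one of dimension $|B|+1$ for each block $B$. It is a Cohen--Macaulay domain of dimension $|U|+|\pi|$, see \cite[Section~3]{HHHKR} and \cite[Section~7.3]{BH}. When $\pi$ consists of the components of $G[U]$, this prime is usually denoted by $P_{V\setminus U}(G)$. By \cite[Theorem~3.2]{HHHKR},
\begin{equation}\label{radical}
J_G=\bigcap_{T\subseteq V}P_T(G).
\end{equation}

A family $\FF$ of subsets of a finite linearly ordered set is \emph{convex} if $W\subseteq W'\subseteq W''$ and $W,W''\in\FF$ imply $W'\in\FF$. For such a family, let $C^\bullet(\FF)$ be the complex of $\KK$-vector spaces with a basis element $e_W$ of degree $|W|$ for each $W\in\FF$, and with differential
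\[
e_W\longmapsto\sum_{v\notin W,\ W\cup\{v\}\in\FF}\sgn(v,W)\,e_{W\cup\{v\}},
\qquad \sgn(v,W)=(-1)^{|\{w\in W:\,w<v\}|}.
\]
Its cohomology is denoted by $\HH^k(\FF)$. Up to isomorphism it does not depend on the order. We call $\FF$ \emph{acyclic} if all these groups vanish. For a simplicial complex $\Delta$ we have $\HH^k(\Delta)=\rH^{k-1}(\Delta)$, where simplicial cohomology always has coefficients in $\KK$. In general, $\HH^k(\FF)=\rH^{k-1}(\Delta,\Delta\setminus\FF)$, where $\Delta$ is the simplicial complex generated by $\FF$.

For families on disjoint ground sets, put $\FF_1*\FF_2=\{W_1\cup W_2:W_i\in\FF_i\}$. The next lemma is standard.

\begin{Lemma}\label{tools}
Let $\FF$, $\FF_1$ and $\FF_2$ be convex families.
\begin{enumerate}
\item[(a)] If $\FF'$ is an order ideal of $(\FF,\subseteq)$, then there is a long exact sequence
\[
\cdots\to\HH^k(\FF\setminus\FF')\to\HH^k(\FF)\to\HH^k(\FF')\to\HH^{k+1}(\FF\setminus\FF')\to\cdots.
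\]
\item[(b)] If $\HH^k(\FF)\neq0$, then every order preserving map from $\FF$ to a poset has a fibre $\FF'$ with $\HH^k(\FF')\neq0$.
\item[(c)] $\HH^k(\FF_1*\FF_2)\cong\bigoplus_{k_1+k_2=k}\HH^{k_1}(\FF_1)\otimes\HH^{k_2}(\FF_2)$.
\item[(d)] If $\FF$ is closed under both adding and removing a fixed element $v$ of the ground set, then $\FF$ is acyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
All the families which occur are convex. In (a), $C^\bullet(\FF\setminus\FF')$ is a subcomplex of $C^\bullet(\FF)$ with quotient $C^\bullet(\FF')$. Part (b) follows by induction on the size of the image, applying (a) to the fibre over a minimal element of the image. Part (c) is the K\"unneth formula. In (d), the family has the acyclic factor $\{\emptyset,\{v\}\}$, so (c) applies.
\end{proof}

\section{A simplicial Hochster type formula}\label{hochster type}

We begin with the families which take the place of the poset intervals of \cite{A,RSK1,RSK2}.

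\begin{Definition}
For disjoint sets $U,W\subseteq V$, let $\pi_G(U,W)$ be the partition of $U$ in which two vertices share a block if and only if they lie in the same component of $G[U\cup W]$. For a partition $\pi$ of $U$, put
\[
\FF_G(U,\pi)=\{W\subseteq V\setminus U:\pi_G(U,W)=\pi\}.
\]
\end{Definition}

The partition $\pi_G(U,W)$ becomes coarser as $W$ grows, so $\FF_G(U,\pi)$ is convex.

Put $R(U,W)=S/P_{U,\pi_G(U,W)}$. For each $v\notin W$ there is a natural surjection
\begin{equation}\label{surj}
R(U,W)\longrightarrow R(U\setminus\{v\},W\cup\{v\}).
\end{equation}
Indeed, if $v\notin U$ the partition is kept or coarsened, and if $v\in U$ we factor out $x_v$ and $y_v$. Let
\[
L^j=\bigoplus_{U\cap W=\emptyset,\ |W|=j}R(U,W).
\]
Define $L^j\to L^{j+1}$ as the sum of the maps \eqref{surj}, taken with the sign $\sgn(v,W)$ if $v\notin U$ and with the sign $-\sgn(v,W)$ if $v\in U$. The two orders of adding two vertices to $W$ give opposite signs, so $L^\bullet$ is a complex. Its summands correspond to the faces of the $n$-cube.

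\begin{Proposition}\label{resolution}
The natural maps $S/J_G\to R(U,\emptyset)$ give an exact sequence
\[
0\to S/J_G\to L^0\to L^1\to\cdots\to L^n\to0.
\]
\end{Proposition}

\begin{proof}
The map $S/J_G\to L^0$ is injective by \eqref{radical}. Its image lies in $H^0(L^\bullet)$, since $R(U,\{v\})$ receives exactly two maps, from $R(U,\emptyset)$ and $R(U\cup\{v\},\emptyset)$, and they have opposite signs.

Give $x_i$ and $y_i$ the $i$-th unit vector as degree, and fix $\alpha\in\mathbb N^n$ with support $Z$. Then $R(U,W)_\alpha=0$ unless $Z\subseteq U$. Suppose that $Z\subseteq U$, and put $A=U\cup W$. Only generators supported on $Z$ contribute to an ideal in degree $\alpha$, and so
\[
R(U,W)_\alpha=R(Z,A\setminus Z)_\alpha.
\]
This space depends only on $A$; call it $M_A$.

The differential either keeps or enlarges $A$. Hence the summands with $A\neq Z$ form a subcomplex $L'$ of $L^\bullet_\alpha$, and the quotient is $R(Z,\emptyset)_\alpha$, placed in degree $0$. Filter $L'$ by $|A|$. Up to the sign of the differential, the associated graded complex is
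\[
\bigoplus_{A\supsetneq Z}M_A\otimes C^\bullet(2^{A\setminus Z}),
\]
which is exact by Lemma \ref{tools}(d). Thus $L'$ is exact. It follows that $H^j(L^\bullet_\alpha)=0$ for $j>0$, and that the projection $H^0(L^\bullet_\alpha)\to R(Z,\emptyset)_\alpha$ is bijective. Since $(S/J_G)_\alpha$ maps onto $R(Z,\emptyset)_\alpha$, it maps onto $H^0(L^\bullet_\alpha)$.
\end{proof}

The following formula has the same shape as \cite[Theorem~3.9]{A}, and the method of a degenerating spectral sequence goes back to \cite{ABZ}. What is new is the resolution used, and with it the description of the multiplicities.

\begin{Theorem}\label{Hochster}
For every graph $G$ and every $i$, there is an isomorphism of graded $\KK$-vector spaces
\[
H^i_\mm(S/J_G)\cong\bigoplus_{(U,\pi)}\HH^{\,i-|U|-|\pi|}(\FF_G(U,\pi))\otimes_\KK H_\mm^{|U|+|\pi|}(S/P_{U,\pi}),
\]
where $U$ runs over the subsets of $V$ and $\pi$ over the partitions of $U$. In particular,
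\[
\depth S/J_G=\min\{|U|+|\pi|+k:\HH^k(\FF_G(U,\pi))\neq0\}.
\]
\end{Theorem}

\begin{proof}
Proposition \ref{resolution} gives a spectral sequence of graded $S$-modules
\[
E_1^{j,d}=H^d_\mm(L^j)\Longrightarrow H^{j+d}_\mm(S/J_G).
\]
Each $R(U,W)$ has local cohomology only in the degree equal to its dimension. The map \eqref{surj} lowers the dimension, and hence is zero on local cohomology, unless $v\notin U$ and the partition is unchanged. In that case it is the identity. So the complex $E_1^{\bullet,d}$ is the direct sum of the complexes $C^\bullet(\FF_G(U,\pi))\otimes H^d_\mm(S/P_{U,\pi})$ with $|U|+|\pi|=d$, and
\[
E_2^{j,d}=\bigoplus_{|U|+|\pi|=d}\HH^j(\FF_G(U,\pi))\otimes H^d_\mm(S/P_{U,\pi}).
\]

All later differentials are $S$-linear and lower $d$. So they vanish once we know that
\[
\Hom_S(H^d_\mm(S/P),H^{d'}_\mm(S/Q))=0
\]
for homogeneous primes $P$ and $Q$ with $d=\dim S/P>\dim S/Q=d'$. To see this, choose a homogeneous $g\in Q\setminus P$. Since $H^d_\mm(S/(P,g))=0$, multiplication by $g$ is surjective on the first module, while it is zero on the second. Hence $E_2=E_\infty$, and the isomorphism follows. The formula for the depth holds because top local cohomology modules are non-zero.
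\end{proof}

We say that $U$ \emph{contributes} the number $|U|+|\pi|+k$ if $\HH^k(\FF_G(U,\pi))\neq0$. Thus the depth is the least number contributed by any subset of $V$.

\begin{Remark}
The group $\HH^k(\FF_G(U,\pi))$ involves only sets $W$ with $|W|\leq k+1$. So, for each $t$, Theorem \ref{Hochster} decides whether $\depth S/J_G=t$ from the components of the induced subgraphs with at most $t$ vertices.
\end{Remark}

\section{Topology of the families associated to binomial edge ideals}\label{topology}

Suppose that $U\neq V$ and that $G[U]$ has components $U_1,\ldots,U_c$ with $c\geq2$. We associate to $U$ the simplicial complex
\[
\Gamma_U=\{W\subseteq V\setminus U:|\pi_G(U,W)|\geq2\}.
\]
For $X\subseteq[c]$, let $N_X$ be the set of vertices outside $U$ which have a neighbour in $U_i$ precisely for $i\in X$. We write $N_1$ for $N_{\{1\}}$, $N_{12}$ for $N_{\{1,2\}}$, and so on.

\begin{Lemma}\label{basic}
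Let $U\subseteq V$.
\begin{enumerate}
\item[(a)] The set $V$ contributes $n+c(G)$ and no other number.
\item[(b)] If some free vertex lies outside $U$, or if $U\neq V$ and $G[U]$ has at most one component, then $U$ contributes nothing.
\item[(c)] Let $U\neq V$ and $c\geq2$. The numbers which $U$ contributes through the one-block partition are the numbers $|U|+3+j$ with $\rH^j(\Gamma_U)\neq0$. If $c=2$, then $U$ contributes no others.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The only non-empty family $\FF_G(V,\pi)$ is $\{\emptyset\}$, and it occurs for the partition into components.

(b) A free vertex $v\notin U$ lies on no induced path between vertices of $U$. So adding or removing $v$ does not change $\pi_G(U,W)$. If $G[U]$ has at most one component, the same is true of every $v\notin U$. Now apply Lemma \ref{tools}(d).

(c) The family $\FF_G(U,\{U\})$ is the complement of $\Gamma_U$ in the acyclic family $2^{V\setminus U}$. By Lemma \ref{tools}(a), $\HH^{j+2}(\FF_G(U,\{U\}))\cong\rH^j(\Gamma_U)$. If $c=2$, the only other partition with a non-empty family is $\{U_1,U_2\}$. Its family is $\Gamma_U$, and it gives the same numbers $|U|+2+(j+1)$.
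\end{proof}

When $c=2$, let $B_U$ be the bipartite graph whose edges are the pairs $\{u,v\}$ with $u\in N_1$ and $v\in N_2$ that are \emph{not} edges of $G$. Call a component of $B_U$ \emph{full} if it has at least one edge and its vertex set is complete to $N_\emptyset$ in $G$. Let $\ell(U)$ be the number of full components.

\begin{Lemma}\label{two}
Let $U\neq V$ and $c\geq2$.
\begin{enumerate}
\item[(a)] $\rH^{-1}(\Gamma_U)\neq0$ if and only if $N_{[c]}=V\setminus U$.
\item[(b)] If $c=2$, then $\rH^0(\Gamma_U)\neq0$ if and only if $N_\emptyset=\emptyset$, the sets $N_1$ and $N_2$ are non-empty, and $N_1$ is complete to $N_2$.
\item[(c)] If $c=2$, then $\dim_\KK\rH^1(\Gamma_U)$ equals $\ell(U)$ when $N_\emptyset\neq\emptyset$, and $\max\{\ell(U)-1,0\}$ when $N_\emptyset=\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The vertex set of $\Gamma_U$ is $V\setminus(U\cup N_{[c]})$, which gives (a). Now let $c=2$. The faces of $\Gamma_U$ are the sets $W\subseteq N_1\cup N_\emptyset\cup N_2$ such that $G[W]$ has no path from $N_1$ to $N_2$. Let $\Gamma'\subseteq\Gamma_U$ be the union of the simplices on $N_1\cup N_\emptyset$ and on $N_\emptyset\cup N_2$. It contains all vertices of $\Gamma_U$, and the edges of $\Gamma_U$ outside $\Gamma'$ are the edges of $B_U$. This gives (b).

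For (c), order the vertices so that $N_1<N_\emptyset<N_2$. The pair $(\Gamma_U,\Gamma')$ has no non-zero $0$-cochains, and its $1$-cochains are the functions $g$ on $E(B_U)$. The triangles outside $\Gamma'$ are of two kinds. The first kind is the union of two edges of $B_U$ with a common vertex. There the cocycle condition says that $g$ has the same value on both edges. The second kind is $\{u,z,v\}$, where $\{u,v\}\in E(B_U)$ and $z\in N_\emptyset$ is non-adjacent in $G$ to at least one of $u,v$. There the condition says that $g(\{u,v\})=0$. So the cocycles are the functions which are constant on each component of $B_U$ and vanish outside the full ones. Hence $\dim_\KK H^1(\Gamma_U,\Gamma')=\ell(U)$.

If $N_\emptyset\neq\emptyset$, then $\Gamma'$ is a cone and we are done. Let $N_\emptyset=\emptyset$. If $\ell(U)=0$, then $B_U$ has no edges, $\Gamma_U=\Gamma'$, and $\rH^1(\Gamma_U)=0$. If $\ell(U)>0$, then $\Gamma'$ consists of two disjoint non-empty simplices and $\Gamma_U$ is connected. The result then follows from the exact sequence
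\[
0\to\rH^0(\Gamma')\to H^1(\Gamma_U,\Gamma')\to\rH^1(\Gamma_U)\to0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{three}
Let $U\neq V$ and $c=3$, and consider the condition
\begin{equation}\label{star}
N_\emptyset=N_1=N_2=\emptyset,\qquad N_{12}\neq\emptyset,\qquad N_{12}\text{ is complete to }N_3.
\end{equation}
\begin{enumerate}
\item[(a)] $\HH^1(\FF_G(U,\{U_1\cup U_2,U_3\}))\neq0$ if and only if \eqref{star} holds.
\item[(b)] If $\rH^0(\Gamma_U)\neq0$, then \eqref{star} holds for some numbering of the components.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Call the family $\FF$. It does not contain $\emptyset$, and its singletons are the vertices of $N_{12}$. So $\HH^1(\FF)$ is the space of functions $g$ on $V\setminus U$ which vanish outside $N_{12}$ and satisfy $g(v)=g(w)$ whenever $\{v,w\}\in\FF$. Every pair in $N_{12}$ belongs to $\FF$. Hence $\HH^1(\FF)\neq0$ exactly when $N_{12}\neq\emptyset$ and no pair $\{v,w\}$ with $v\in N_{12}$ and $w\notin N_{12}$ belongs to $\FF$. Such a pair belongs to $\FF$ if and only if either $w\in N_\emptyset\cup N_1\cup N_2$, or $w\in N_3$ and $w$ is not adjacent to $v$. This proves (a).

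(b) Any two vertices of $Y=N_\emptyset\cup N_1\cup N_2\cup N_3$ form an edge of $\Gamma_U$. As $\Gamma_U$ is disconnected, one of its components misses $Y$. After renumbering, this component meets $N_{12}$, and so it contains the face $N_{12}$. Thus no pair $\{v,w\}$ with $v\in N_{12}$ and $w\in Y$ lies in $\Gamma_U$. Since $\FF\subseteq\Gamma_U$, the description of the pairs in (a) gives \eqref{star}.
\end{proof}

The last result of this section applies in every cohomological degree. Its proof explores the graph from a root, in the spirit of the decision tree method of \cite{Fo}. A vertex of a rooted tree is called \emph{internal} if it has a child.

\begin{Theorem}\label{tree}
Let $G$ be connected, let $r\in V$, and suppose that $U$ contributes $e$. Then $G$ has a spanning tree rooted at $r$ whose set $I$ of internal vertices satisfies
\[
|I\cup U|\leq e-1\qquad\text{and}\qquad U\not\subseteq I.
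\]
\end{Theorem}

\begin{proof}
Write $e=|U|+|\pi|+k$ with $\HH^k(\FF_G(U,\pi))\neq0$. We use induction on $n$. If $n=1$, then $U=V$ and $e=2$ by Lemma \ref{basic}, and $I=\emptyset$. Let $n\geq2$. Then $|U|\geq2$ by Lemma \ref{basic}(b), and we fix $b\in U\setminus\{r\}$.

For $W\subseteq V\setminus U$, let $C(W)$ be the vertex set of the component of $r$ in $G[(U\cup W\cup\{r\})\setminus\{b\}]$. This is an order preserving function of $W$. By Lemma \ref{tools}(b), there is a set $C$ such that
\[
\FF'=\{W\in\FF_G(U,\pi):C(W)=C\}
\]
satisfies $\HH^k(\FF')\neq0$. Put $T=N(C)\setminus\{b\}$. Then $T\cap U=\emptyset$, and $C(W)=C$ holds if and only if $W\cap T=\emptyset$ and $W\supseteq C\setminus(U\cup\{r\})$.

First we factor $\FF'$. Let $G_1,\ldots,G_s$ be the components of $G-(C\cup T)$, with $b$ in $G_1$. If $b\in N(C)$, put $\varepsilon=1$ and $G_0=G[C\cup\{b\}]$. Otherwise put $\varepsilon=0$ and $G_0=G[C]$. The graph $G-T$ is the union of the connected graphs $G_0,\ldots,G_s$. They are pairwise disjoint, except that $G_0$ and $G_1$ share the vertex $b$ when $\varepsilon=1$. Let $U^i=U\cap V(G_i)$, and let $\pi_i$ be the restriction of $\pi$ to $U^i$.

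If $W\cap T=\emptyset$, then $\pi_G(U,W)$ restricts to $\pi_{G_i}(U^i,W\cap V(G_i))$ on $U^i$. It is recovered from these restrictions by collecting their blocks and, when $\varepsilon=1$, merging the two which contain $b$. Since $\FF'$ is non-empty, $\pi$ is recovered from the $\pi_i$ in the same way. Therefore
\[
\FF'=\FF_0*\FF_{G_1}(U^1,\pi_1)*\cdots*\FF_{G_s}(U^s,\pi_s),
\]
where $\FF_0$ consists of those of the sets $C\setminus U$ and $C\setminus(U\cup\{r\})$ which belong to $\FF_{G_0}(U^0,\pi_0)$. By Lemma \ref{tools}(c), we have $k=k_0+\cdots+k_s$, where the $i$-th factor has non-zero cohomology in degree $k_i$. Put $e_i=|U^i|+|\pi_i|+k_i$. Since $\sum_i|U^i|=|U|+\varepsilon$ and $\sum_i|\pi_i|=|\pi|+\varepsilon$, we get
\begin{equation}\label{sum}
e_0+\cdots+e_s=e+2\varepsilon.
\end{equation}

Next we claim that
\begin{equation}\label{ezero}
e_0\geq|C|+\varepsilon+1.
\end{equation}
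As $\FF_0$ is not acyclic, it has exactly one member $W_0$, and $k_0=|W_0|$. Also $U^0\neq\emptyset$, for otherwise $r\notin U$ and $\FF_0$ would have two members. If $W_0=C\setminus U$, then $|U^0|+k_0=|C|+\varepsilon$ and $|\pi_0|\geq1$. If not, then $|U^0|+k_0=|C|+\varepsilon-1$ and $C\setminus U\notin\FF_0$. Since $G_0$ is connected, $C\setminus U$ induces the one-block partition of $U^0$, so in this case $|\pi_0|\geq2$. This proves \eqref{ezero}.

Finally we build the tree. Take a spanning tree of $G[C]$ rooted at $r$, and attach each vertex of $T$ to a neighbour in $C$. If $\varepsilon=1$, put $r_1=b$ and choose a neighbour $t_1\in C$ of $b$. Each of the other $s-\varepsilon$ graphs $G_i$ with $i\geq1$ has no edge to $C$. As $G$ is connected, it has a vertex $r_i$ with a neighbour $t_i\in T$. By induction, for $i\geq1$ the graph $G_i$ has a spanning tree rooted at $r_i$ whose set $I_i$ of internal vertices satisfies $|I_i\cup U^i|\leq e_i-1$ and $U^i\not\subseteq I_i$. Attach these trees by the edges $\{t_i,r_i\}$. By \eqref{sum} and \eqref{ezero}, the resulting spanning tree of $G$ satisfies
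\[
|I\cup U|\leq|C|+(s-\varepsilon)+\sum_{i=1}^s(e_i-1)=|C|+\varepsilon+e-e_0\leq e-1.
\]
Moreover $I\cap V(G_1)=I_1$, and so $U\not\subseteq I$.
\end{proof}

\section{Characterization of binomial edge ideals of depth at most six}\label{char}

We first record what Theorem \ref{tree} says about the depth.

\begin{Theorem}\label{lower}
Let $G$ be a connected non-complete graph. Then
\[
\depth S/J_G\geq\gamma_c(G)+1+\max\{f(G),1\}.
\]
\end{Theorem}

\begin{proof}
By Theorem \ref{Hochster}, some set $U$ contributes $e=\depth S/J_G$. Let $I$ be as in Theorem \ref{tree}. It is a connected dominating set, and so $\gamma_c(G)\leq|I|\leq e-2$.

The set $I\cup U$ contains all free vertices, by Lemma \ref{basic}(b). Let $D$ be obtained from $I\cup U$ by deleting them, so that $|D|\leq e-1-f(G)$. Two non-adjacent vertices of $G$ are joined by a path with interior in $I$. A shortest such path is induced, so its interior contains no free vertex and lies in $D$. It follows that $D\neq\emptyset$, that $G[D]$ is connected, and that every vertex with a non-neighbour has a neighbour in $D$. A vertex adjacent to all others also lies in $D\cup N(D)$. Hence $\gamma_c(G)\leq e-1-f(G)$.
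\end{proof}

Since $\diam(G)\leq\gamma_c(G)+1$, this contains the lower bound in \eqref{known}. Equality holds for all trees with $n\geq3$, where $\gamma_c(G)=n-f(G)$. It also holds for all cycles with $n\geq4$, where $\gamma_c(G)=n-2$ and \eqref{known} gives only $\lfloor n/2\rfloor$.

Now we define the configurations which are responsible for small depth. The sets $N_X$ and the number $\ell(U)$ are those of Section \ref{topology}.

\begin{Definition}\label{core}
Let $U\subsetneq V$ be such that $G[U]$ has $c\geq2$ components. We call $U$ a \emph{core} of $G$, of the indicated \emph{weight}, in the following cases.
\begin{enumerate}
\item[(I)] Weight $|U|+2$: we have $|U|\leq4$, and each vertex outside $U$ has a neighbour in every component of $G[U]$.
\item[(II)] Weight $|U|+3$: we have $|U|\leq3$, $c=2$ and $N_\emptyset=\emptyset$, the sets $N_1$ and $N_2$ are non-empty, and $N_1$ is complete to $N_2$.
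\item[(III)] Weight $6$: we have $|U|=c=3$ and, for some numbering of the three vertices, $N_\emptyset=N_1=N_2=\emptyset$, while $N_{12}$ is non-empty and complete to $N_3$.
\item[(IV)] Weight $6$: we have $|U|=c=2$, and either $N_\emptyset\neq\emptyset$ and $\ell(U)\geq1$, or $N_\emptyset=\emptyset$ and $\ell(U)\geq2$.
\end{enumerate}
Let $w(G)\in\{4,5,6,\infty\}$ be the least weight of a core, with $w(G)=\infty$ if there is none.
\end{Definition}

\begin{Theorem}\label{small}
For every graph $G$ on $[n]$ and every field $\KK$,
\[
\min\{\depth S/J_G,\,7\}=\min\{w(G),\,n+c(G),\,7\}.
\]
In particular, if $t\in\{4,5,6\}$ and $n\geq t$, then the following are equivalent:
\begin{enumerate}
\item[(a)] $\depth S/J_G=t$.
\item[(b)] $G$ has a core of weight $t$ and no core of smaller weight.
\end{enumerate}
\end{Theorem}

\begin{proof}
Every core contributes its weight. For types (I), (II) and (IV) this follows from Lemma \ref{basic}(c) and the three parts of Lemma \ref{two}. For type (III) it follows from Lemma \ref{three}(a). By Theorem \ref{Hochster} and Lemma \ref{basic}(a), it remains to show that a set $U\neq V$ which contributes a number $i\leq6$ is a core of weight at most $i$.

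Write $i=|U|+|\pi|+k$ with $\HH^k(\FF_G(U,\pi))\neq0$. By Lemma \ref{basic}(b), the graph $G[U]$ has $c\geq2$ components.

First assume that $|\pi|=1$ or $c=2$. By Lemma \ref{basic}(c), we have $i=|U|+3+j$ with $\rH^j(\Gamma_U)\neq0$, and so $j\in\{-1,0,1\}$.

Let $j=-1$. Then $|U|\leq4$, and $U$ is a core of type (I) and weight $i$, by Lemma \ref{two}(a).

Let $j=0$. Then $|U|\leq3$. If $c=2$, then $U$ is of type (II) and weight $i$, by Lemma \ref{two}(b). If $c=3$, then $i=6$ and $U$ is of type (III), by Lemma \ref{three}(b).

Let $j=1$. Then $|U|=2$ and $i=6$, and $U$ is of type (IV), by Lemma \ref{two}(c).

Next assume that $|\pi|\geq2$ and $c\geq3$. Then $|U|+|\pi|\geq5$, and so $k\leq1$.

Let $k=1$. Then $|U|=3$, $|\pi|=2$ and $i=6$. So $U$ is of type (III), by Lemma \ref{three}(a).

Let $k=0$. Then $\FF_G(U,\pi)$ contains $\emptyset$ and contains no singleton. The first fact gives $|\pi|=c$, so that $|U|=c=3$ and $i=6$. The second gives $N_\emptyset=N_1=N_2=N_3=\emptyset$. If one of $N_{12},N_{13},N_{23}$ is non-empty, then $U$ is of type (III). Otherwise $U$ is of type (I) and weight $5$.
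\end{proof}

A core of weight $4$ is a pair of non-adjacent vertices which is complete to all other vertices. So the case $t=4$ is \cite[Theorem~5.3]{RSK1}. The case $t=5$ is another form of the characterization in \cite{RSK2}, and the case $t=6$ is new.

\section{Binomial edge ideals of depth at least seven}\label{larger}

In this section we show that the cohomology in Theorem \ref{Hochster} cannot be replaced by a condition on $G$ alone for any depth larger than $6$.

Let $H$ be a bipartite graph with parts $A$ and $B$. Let $\Ind(H)$ be its complex of independent sets, with Stanley--Reisner ring $\KK[\Ind(H)]$. Form the graph $\widehat H$ by adding two vertices $a$ and $b$ to $H$ and turning $A\cup\{a\}$ and $B\cup\{b\}$ into cliques. We will use the following consequence of Hochster's formula \cite[Theorem~5.3.8]{BH} for a simplicial complex $\Delta$:
\begin{equation}\label{SR}
\depth\KK[\Delta]=\min\{|\sigma|+k:\sigma\in\Delta,\ \HH^k(\link_\Delta\sigma)\neq0\}.
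\end{equation}

\begin{Proposition}\label{transfer}
If $H$ has at least one edge, then
\[
\depth S/J_{\widehat H}=4+\depth\KK[\Ind(H)].
\]
\end{Proposition}

\begin{proof}
The graph $\widehat H$ is connected, and $a$ and $b$ are free in it. By Lemma \ref{basic}(b), a proper subset $U$ of its vertex set can contribute only if it contains $a$ and $b$ and $\widehat H[U]$ is disconnected. This means that $U=\{a,b\}\cup\sigma$ with $\sigma\in\Ind(H)$. Every such set is proper, induces two components, and has $\Gamma_U=\link_{\Ind(H)}\sigma$. By Lemma \ref{basic}(c), it contributes the numbers $4+|\sigma|+k$ with $\HH^k(\link_{\Ind(H)}\sigma)\neq0$. By \eqref{SR}, the least of all these numbers is $4+\depth\KK[\Ind(H)]$.

Let $n$ be the number of vertices of $\widehat H$. Since $\dim\KK[\Ind(H)]\leq n-3$, this least number does not exceed the contribution $n+1$ of the whole vertex set.
\end{proof}

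Let $X$ be a simplicial complex with at least two facets. Let $H_1(X)$ be the bipartite graph whose parts are the set $A$ of vertices and the set $B$ of facets of $X$, with $v$ adjacent to $F$ when $v\notin F$. Nagel and Reiner \cite{NR} showed that its independence complex is homotopy equivalent to the suspension of $X$. Dalili and Kummini \cite{DK} used such graphs to study how Betti numbers of edge ideals depend on the field.

To control the links as well, we replace each vertex of $H_1(X)$ by $m$ copies, and each edge by all edges between the copies of its ends. Call the resulting graph $H_m(X)$. Put
\[
h_\KK(X)=\min\{i:\rH^i(X;\KK)\neq0\},
\]
with $h_\KK(X)=\infty$ if there is no such $i$.

\begin{Proposition}\label{universal}
Let $m\geq1$ and $G=\widehat{H_m(X)}$. Then
\[
\min\{\depth S/J_G,\,m+4\}=\min\{h_\KK(X)+6,\,m+4\}.
\]
\end{Proposition}

\begin{proof}
Put $\Delta_m=\Ind(H_m(X))$. A face $\sigma$ with $0<|\sigma|<m$ contains one copy of some vertex and misses another copy $u$. Its link is then a cone with apex $u$, and so it is acyclic. By \eqref{SR} and Proposition \ref{transfer}, it suffices to prove that $\HH^k(\Delta_m)\cong\rH^{k-2}(X)$ for all $k$.

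If two vertices $u$ and $u'$ of a graph have the same neighbours, then the family of independent sets containing $u'$ is closed under adding and removing $u$. By Lemma \ref{tools}(a) and (d), deleting $u'$ does not change the cohomology of the independence complex. (This is a case of Engstr\"om's fold lemma \cite{E}.) Hence $\HH^k(\Delta_m)\cong\HH^k(\Delta_1)$.

Let $\Delta'=\{\sigma\in\Delta_1:\sigma\cap A\in X\}$. The fibre of the map $\sigma\mapsto\sigma\cap A$ over $\tau\in X$ is $\{\tau\}*2^{B(\tau)}$, where $B(\tau)\neq\emptyset$ is the set of facets containing $\tau$. So $\Delta'$ is acyclic, by Lemma \ref{tools}(b) and (d). A non-face of $X$ lies in no facet, and hence $\Delta_1\setminus\Delta'=2^A\setminus X$. Two applications of Lemma \ref{tools}(a) now give
\[
\HH^k(\Delta_1)\cong\HH^k(2^A\setminus X)\cong\HH^{k-1}(X)=\rH^{k-2}(X).\qedhere
\]
\end{proof}

\begin{Theorem}\label{field}
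Let $\delta$ be a non-constant integer valued function on the set consisting of $0$ and the prime numbers. Then the following are equivalent:
\begin{enumerate}
\item[(a)] There is a graph $G$ with $\depth S/J_G=\delta(\chara\KK)$ for every field $\KK$.
\item[(b)] We have $7\leq\delta(p)\leq\delta(0)$ for all primes $p$, and $\delta(p)=\delta(0)$ for all but finitely many $p$.
\end{enumerate}
Moreover, $G$ can be chosen to be connected and to have a bipartite complement.
\end{Theorem}

\begin{proof}
$(a)\Rightarrow(b)$: The finitely many complexes $C^\bullet(\FF_G(U,\pi))$ are obtained from complexes of finitely generated free abelian groups by tensoring with $\KK$. So the dimensions of their cohomology groups in characteristic $p$ are at least those in characteristic $0$, with equality for all but finitely many $p$. By Theorem \ref{Hochster}, $\delta(p)\leq\delta(0)$, with equality for all but finitely many $p$. By Theorem \ref{small}, the function $\min\{\delta,7\}$ is constant. Since $\delta$ is not constant, all its values are at least $7$.

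$(b)\Rightarrow(a)$: For $i\geq1$, let $M(p,i)$ be a finite simplicial complex with the homotopy type of an $i$-sphere with an $(i+1)$-cell attached by a map of degree $p$. Its reduced cohomology over $\KK$ vanishes if $\chara\KK\neq p$, and it is non-zero exactly in degrees $i$ and $i+1$ if $\chara\KK=p$. Let $X$ be the wedge of a triangulated sphere of dimension $\delta(0)-6$ and the complexes $M(p,\delta(p)-6)$, for the finitely many primes with $\delta(p)<\delta(0)$. Then $h_\KK(X)+6=\delta(\chara\KK)$ for every $\KK$. Now Proposition \ref{universal}, with $m=\delta(0)$, gives the required graph.
\end{proof}

\begin{Corollary}
Let $t\geq4$. The class of graphs with $\depth S/J_G=t$ is independent of $\KK$ if and only if $t\leq6$.
\end{Corollary}

\begin{proof}
For $t\leq6$ use Theorem \ref{small}. For $t\geq7$ apply Theorem \ref{field} to the function with $\delta(2)=t$ and all other values equal to $t+1$.
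\end{proof}

\begin{Example}
Let $X$ be the triangulation of the real projective plane with $6$ vertices and $10$ facets. Then $G=\widehat{H_4(X)}$ has $66$ vertices. By Proposition \ref{universal}, we have $\depth S/J_G=7$ if $\chara\KK=2$, and $\depth S/J_G\geq8$ otherwise.
\end{Example}

\end{document}
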